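# Multi-user lattice coding achieves the high-SNR sum capacity of the Gaussian multiple-access relay channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies the Gaussian multiple-access relay channel (MARC) with any numbers of users, relays and antennas. Outside special cases, its capacity has been known only to within a constant gap. We determine the sum capacity to within a gap that vanishes as the signal-to-noise ratio (SNR) grows, for almost all channel gains, whenever the users' total number of antennas differs from that of the destination. The answer is the cut-set bound, and half-duplex relays attain it. In particular, when the users together have more antennas than the destination, the relays are as useful as if they knew all messages in advance, however weak their links from the users are. For relays with digital links to the destination we obtain two further results: 1) an explicit condition under which the sum capacity equals the cut-set bound exactly at finite SNR, and 2) when single-antenna users outnumber all receive antennas, a gap that vanishes uniformly in the link capacities. For a single user this gap is known not to vanish. The coding schemes align the users' signals on a lattice at the relays while leaving them Gaussian at the destination.

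## I. Introduction

Relaying lets terminals with few antennas and little power borrow those of their neighbours. In an uplink it is natural to share each relay among several users, and the resulting model is the multiple-access relay channel (MARC) [1], [2]. Lee, Lin, Su and Poor [3] showed that, on the multi-antenna half-duplex MARC, lattice codes can replace unstructured codebooks in the dynamic decode-and-forward (DDF) protocol at no cost in rate or diversity. Their work leaves two basic questions open: what the capacity of the MARC is, and whether lattice structure can do more than match Gaussian codebooks.

Capacity results for the MARC are confined to special classes, such as phase-fading channels in which the relay can decode every user [2], degraded channels [4] and semi-deterministic channels [5]. For general Gaussian gains, quantize-map-and-forward [6] and noisy network coding [7] come within a constant of the cut-set bound. The constant grows with the numbers of relays and antennas. With one user, some gap is unavoidable. The cut-set bound is strictly loose for the scalar Gaussian relay channel [8], and with a digital relay link the gap persists as the signal-to-noise ratio (SNR) grows [9], [10]. The capacity of the general relay channel is still unknown; a recently proposed formula is refuted in [11].

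In this paper we show that additional users make the problem solvable at high SNR. For example, take two users, one relay and a destination, all with one antenna and power $\rho$. Let $g_1,g_2,g_3$ be the gains to the destination and $h_1,h_2$ the gains to the relay, all nonzero. If $g_1h_2/(g_2h_1)\notin\mathbb Q(i)$, we prove that

$$
C_{\rm sum}=\log\Big(1+\rho\big(\sqrt{|g_1|^2+|g_2|^2}+|g_3|\big)^2\Big)-o(1)\qquad(\rho\to\infty). \tag{1}
$$

The leading expression does not depend on $h_1$ and $h_2$. It is the sum capacity with a relay that is told both messages in advance [12]. Theorem 1 gives the corresponding result for any number of relays and antennas. For relays with digital links, Theorem 2 gives the exact sum capacity at finite SNR under an explicit condition. Theorem 3 removes the constant gap uniformly over all link capacities when there are enough users, and it includes the uplink of a cloud radio access network. To the best of our knowledge, these capacity results are new.

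Two schemes are used. In the *residue scheme*, each user encodes part of its message in the residue, modulo a lattice, of the signal that it produces at a relay. The relay can decode these residues at an arbitrarily high rate, while they are almost independent of the destination's observation. In the *lattice-sum scheme*, every relay antenna decodes a finely quantized copy of its noiseless input, so that no noise is forwarded. In both schemes, each input symbol is exactly Gaussian over the code ensemble.

Many of the ingredients are known. The protocols build on partial decode-and-forward and compress-and-forward [13], and on hashing for deterministic relays [5], [14]. Decoding sums of codewords is due to Körner and Marton [15] and Nazer and Gastpar [16], and lattice rate regions for the MARC appear in [17], [18]. Aligning signals at one receiver and separating them at another by irrationality is the idea of real interference alignment [19], [20]. It has been used to obtain degrees of freedom for computation [21] and secrecy [22]. The theta-series estimate in Lemma 1 is of the flatness-factor type [23]. The new point is that alignment at the relays can be made to cost a vanishing amount of rate, and in some cases none.

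The results have limits. They concern fixed gains known to all nodes, and they make no claim about complexity. Theorem 1 does not cover the case in which the users and the destination have equally many antennas, which contains the scalar single-user relay channel.

Section II gives the model and the cut-set bounds. Section III describes the coding schemes, and Section IV proves the capacity theorems. Section V evaluates some examples, and Section VI concludes.

## II. System Model

*Notation.* Logarithms are natural, $[K]=\{1,\dots,K\}$, and $|\mathbf A|$ is the determinant of $\mathbf A$. We write $\mathbb G=\mathbb Z[i]$. Floor and modulo operations act separately on real and imaginary parts. For $S\subseteq[K]$, let $x_S=(x_k)_{k\in S}$ and $R(S)=\sum_{k\in S}R_k$, and let $x_{-k}=x_{[K]\setminus\{k\}}$.

There are $K$ users with $M_u$ antennas each, $L$ relays with $M_r$ antennas each, and a destination with $N$ antennas. Put $M=LM_r$. The users have independent uniform messages and no feedback, and the destination must decode all messages with vanishing average error probability. The largest achievable sum rate is denoted by $C_{\rm sum}$.

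In the *in-band model*, relay $j$ and the destination receive

$$
y_j=\sum_{k=1}^K\mathbf H_{j,k}x_k+z_j,\qquad 
y_d=\sum_{k=1}^K\mathbf G_kx_k+\sum_{j=1}^L\mathbf G_{K+j}x_{K+j}+z_d. \tag{2}
$$

The noises are independent $\mathcal{CN}(0,\mathbf I)$ vectors, i.i.d. over time. Transmitter $i$ has average power at most $\rho P_i$, where $P_i>0$ is fixed. The input $x_{K+j}$ of relay $j$ is a function of its past observations. The upper bounds below hold for full-duplex relays, and hence for half-duplex relays. The fixed-channel model of [3] is the half-duplex case with $L=1$.

Let $\mathbf G=[\mathbf G_1,\dots,\mathbf G_K]$, let $\mathbf G_S$ consist of its blocks indexed by $S$, and let $\tilde{\mathbf G}=[\mathbf G,\mathbf G_{K+1},\dots,\mathbf G_{K+L}]$. Let $\mathbf H=[\mathbf H_{j,k}]$ be the $M\times KM_u$ matrix from all users to all relays, and let $\mathbf F$ be $\mathbf G$ stacked on $\mathbf H$. Let $\mathbf D$ be block diagonal with blocks $(P_k/M_u)\mathbf I$, $k\in[K]$.

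Let $\mathcal Q$ be the set of covariance matrices $\mathbf Q$ of all $K+L$ inputs such that $\operatorname{tr}\mathbf Q_{ii}\le P_i$ and the blocks between distinct users are zero. Write $\mathbf Q_u$ for the users' part of $\mathbf Q$. Then $C_{\rm sum}\le\min\{C_{\rm tx},C_{\rm rx}\}$, where

$$
C_{\rm tx}=\max_{\mathbf Q\in\mathcal Q}\log|\mathbf I+\rho\tilde{\mathbf G}\mathbf Q\tilde{\mathbf G}^H|,\qquad
C_{\rm rx}=\max_{\mathbf Q\in\mathcal Q}\log|\mathbf I+\rho\mathbf F\mathbf Q_u\mathbf F^H|. \tag{3}
$$

These are the cut-set bounds [24] with all relays on the users' side and on the destination's side, respectively. They follow from Fano's inequality and the Gaussian maximum-entropy bound, since the users are independent and so the time-averaged input covariance of any code lies in $\rho\mathcal Q$.

In the *digital-link model*, $M_u=1$ and the relays do not transmit over the air, so $y_d=\mathbf Gx+z_d$. After the block, relay $j$ sends the destination $C_j$ nats per channel use over a noiseless link. The case $N=0$, which is the cloud radio access uplink, is allowed. For $J\subseteq[L]$, put $C(J)=\sum_{j\in J}C_j$ and let $A(J)\subseteq[M]$ be the set of antennas of the relays outside $J$. For $A\subseteq[M]$, let $\mathbf F_A$ consist of $\mathbf G$ and the rows of $\mathbf H$ indexed by $A$. The cut-set bound is

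$$
C_{\rm sum}\le\min_{J\subseteq[L]}c_J,\qquad c_J=C(J)+\log\big|\mathbf I+\rho\mathbf F_{A(J)}\mathbf D\mathbf F_{A(J)}^H\big|. \tag{4}
$$

We use the following conditions on the gains. Here $\mathbf h_{j,k}$ is the first row of $\mathbf H_{j,k}$, and when $M_u=1$ the entries of $\mathbf H$ are denoted by $h_{\ell k}$.

**Definition 1 (Condition A, for $KM_u>N$).** Every $\mathbf G_S$ has full rank. Moreover, for every relay $j$ and every nonzero $a\in\mathbb G^K$, the row vector $v_j(a)=[a_1\mathbf h_{j,1},\dots,a_K\mathbf h_{j,K}]$ is not in the row space of $\mathbf G$.

**Definition 2 (Condition A′, for $KM_u<N$).** The matrix $\mathbf G$ has full column rank, and every $\mathbf G_{K+j}$ has a column outside the column space of $\mathbf G$.

**Definition 3 (Condition B, for $M_u=1$ and $K>N+M$).** Every square submatrix of $\mathbf F$ is nonsingular. Moreover, for $a\in\mathbb G^{M\times K}$, the row vector $w(a)$ with entries $\sum_\ell a_{\ell k}h_{\ell k}$ is in the row space of $\mathbf F$ only if every row of $a$ is constant.

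Each condition holds for Lebesgue-almost all gains in its range of dimensions (Appendix A). In the setting of (1), Condition A says that $g_1h_2/(g_2h_1)\notin\mathbb Q(i)$.

## III. Proposed Lattice-Aligned Coding Schemes

Both schemes split each message into a *cloud* part, which the relays decode, and a *private* part. We first recall the coding facts that we need and then specify the two schemes.

### A. Superposition Codebooks

Let $(U_k,x_k)$, $k\in[K]$, be independent pairs. User $k$ draws cloud codewords i.i.d. from the law of $U_k$ at rate $r_k$. For each of them it draws private codewords from the conditional law of $x_k$ at rate $R_k'$. The following facts are standard [24].

**(F1)** A receiver with output $y$ can decode the cloud messages if $r(S)<I(U_S;y\mid U_{S^c})$ for all nonempty $S$. By independence, either of the following is sufficient:

$$
r_k<I(U_k;y\mid U_1,\dots,U_{k-1})\ \text{ for all }k,\qquad\text{or}\qquad r([K])<\min_kI(U_k;y\mid U_{-k}).
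$$

A receiver that knows the cloud messages can decode the private messages if $R'(S)<I(x_S;y\mid x_{S^c},U)$ for all nonempty $S$. If a codeword spans several slots with different laws, the mutual informations are averaged with the slot lengths as weights.

**(F2)** In the digital-link model, suppose that the relays and the destination know the cloud messages, and that relay $j$ forms a discrete function $\hat y_j$ of $(y_j,U)$. Then the private messages can be delivered if, for all nonempty $S$ and all $J\subseteq[L]$,

$$
R'(S)<I(x_S;y_d,\hat y_{J^c}\mid x_{S^c},U)+\sum_{j\in J}\big[C_j-H(\hat y_j\mid x,U)\big]. \tag{5}
$$

This is the noisy network coding bound [7] for digital links, with the cloud codewords as the time-sharing sequence. Each relay sends a random hash of its $\hat y_j$-sequence.

We work with closures of rate regions, so strict inequalities may be replaced by weak ones. Random coding also needs an arbitrarily small power back-off. We suppress it, since the final rate expressions are continuous in $\rho$.

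### B. The Residue Scheme

**Definition 4 (Residues).** Let $x\sim\mathcal{CN}(0,\rho\mathbf D)$ be the users' input. For a relay $j$ and a modulus $q>0$, the residue of user $k$ is
$$\Theta_k=\mathbf h_{j,k}x_k \bmod q\mathbb G .$$

Given the residues, the users' signals lie on known cosets of a common lattice at the first antenna of relay $j$. Reducing that antenna's output modulo $q\mathbb G$ therefore removes all private information.

For the in-band model, fix $\tau,\epsilon\in(0,1)$, a modulus $q$, and a matrix $\mathbf Q\in\mathcal Q$ that attains $C_{\rm tx}$. The block has two phases.

*1) Listening phase (fraction $\tau$).* All relays are silent, and the phase is divided into $L$ equal slots. In slot $j$, the users apply superposition coding with the pairs $(\Theta_k,x_k)$ defined for relay $j$. The whole cloud message is encoded in every slot. Relay $j$ decodes the cloud messages from slot $j$.

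*2) Transmitting phase (fraction $1-\tau$).* Let $(u_1,\dots,u_K,u_r)\sim\mathcal{CN}(0,\mathbf Q)$, where $u_r$ collects the relays' components. The $u_k$ are independent, and $u_r=\sum_k\mathbf B_ku_k+u_0$ for some matrices $\mathbf B_k$ and an independent Gaussian vector $u_0$. The cloud variables are $V_1=(u_1,u_0)$ and $V_k=u_k$ for $k\ge2$. With an independent $x\sim\mathcal{CN}(0,\rho\mathbf D)$ carrying the private messages, user $k$ sends
$$\sqrt{\rho(1-\epsilon)}\,u_k+\sqrt\epsilon\,x_k .$$
The relays know $V$ and send $\sqrt{\rho(1-\epsilon)}\,u_r$. All power constraints are met.

The destination decodes the cloud messages from the transmitting phase. It then decodes the private messages from both phases together.

### C. The Lattice-Sum Scheme

This scheme is for the digital-link model. Let $x\sim\mathcal{CN}(0,\rho\mathbf D)$ and fix a small step $\gamma>0$. From now on, $y_\ell$ with $\ell\in[M]$ denotes the output of a single relay antenna. Define

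$$
t_{\ell k}=\lfloor h_{\ell k}x_k/\gamma\rfloor\in\mathbb G,\qquad T_\ell=\sum_{k=1}^Kt_{\ell k}. \tag{6}
$$

Thus $y_\ell$ equals $\gamma T_\ell+z_\ell$ up to a small rounding error.

We treat $n$ channel uses, with i.i.d. inputs, as one letter. Let $\Phi=(\Phi_1,\Phi_2)$ be a pair of group homomorphisms from $\mathbb G^n\cong\mathbb Z^{2n}$ to $\mathbb Z_p^{m_1}$ and $\mathbb Z_{p'}^{m_2}$, where $p$ and $p'$ are primes. Their common kernel is a lattice $\Lambda$. The cloud variable of user $k$ is its list of cosets of $\Lambda$,

$$
\sigma_k=(\Phi\,t_{\ell k}^n)_{\ell\in[M]}. \tag{7}
$$

The relays and the destination first decode the cloud messages, each from its own observation. The relay with antenna $\ell$ then knows the coset $\Phi T_\ell^n=\sum_k\Phi t_{\ell k}^n$. From this coset and $y_\ell^n$ it computes an estimate $\hat T_\ell^n$, which it forwards as in (F2).

## IV. Performance Analysis of the Proposed Coding Schemes

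We first measure how much the residues reveal to a relay and to the destination. For $x\sim\mathcal{CN}(0,\rho\mathbf D)$ and $y_d=\mathbf Gx+z_d$, the conditional covariance of $x$ given $y_d$ is $\boldsymbol\Sigma=((\rho\mathbf D)^{-1}+\mathbf G^H\mathbf G)^{-1}$. Define

$$
\theta_j(q,\rho)=\sum_{a\in\mathbb G^K}\exp\Big(-\frac{2\pi^2}{q^2}\,v_j(a)\boldsymbol\Sigma v_j(a)^H\Big). \tag{8}
$$

**Lemma 1.** *Suppose that $\mathbf h_{j,k}\ne0$ for all $k$. Then $\theta_j$ is finite and nonincreasing in $\rho$, and the residues for relay $j$ satisfy*

$$
I(\Theta;y_d)\le\log\theta_j,\qquad
I(\Theta_k;y_j\mid\Theta_{-k})\ge I(\Theta;y_d)+\log\frac{q^2}{\pi e\,\theta_j}\quad(k\in[K]). \tag{9}
$$

*Under Condition A, $\theta_j(q,\rho)\to1$ as $\rho\to\infty$, for every fixed $q$.*

The proof is in Appendix B. We can now establish the high-SNR capacity of the in-band model.

**Theorem 1.** *Consider the in-band model, with half-duplex or full-duplex relays, as $\rho\to\infty$.*

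*(a) If $KM_u>N$ and Condition A holds, then $C_{\rm sum}=C_{\rm tx}-o(1)$. More precisely, for every $\delta>0$ there is a constant $B$ such that, for all large $\rho$, every rate tuple satisfying*

$$
R([K])\le C_{\rm tx}-\delta,\qquad R(S)\le\min\{|S|M_u,N\}\log\rho-B\quad(\emptyset\ne S\subsetneq[K]) \tag{10}
$$

*is achievable.*

*(b) If $KM_u<N$ and Condition A′ holds, then $C_{\rm sum}=C_{\rm rx}-o(1)$.*

*Proof.* The converse is (3), so we prove achievability with half-duplex relays.

(a) Choose $c\ge c'>0$ such that $\mathbf G\mathbf D\mathbf G^H\succeq c'\mathbf I$ and $\tilde{\mathbf G}\mathbf Q\tilde{\mathbf G}^H\preceq c\mathbf I$ for all $\mathbf Q\in\mathcal Q$. Put $\Delta=N\log(c/c')$. In the listening phase of the residue scheme,

$$
I(x;y_d)=\log|\mathbf I+\rho\mathbf G\mathbf D\mathbf G^H|\ge C_{\rm tx}-\Delta. \tag{11}
$$

In the transmitting phase, the input covariance is $\rho$ times $(1-\epsilon)\mathbf Q+\epsilon\operatorname{diag}(\mathbf D,\mathbf 0)$, and this matrix belongs to $\mathcal Q$. Also $I(x;y_d\mid V)\ge N\log(1+\epsilon\rho c')$. Hence

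$$
I(V,x;y_d)\ge C_{\rm tx}+N\log(1-\epsilon),\qquad I(V;y_d)\le B_0:=\Delta+N\log\frac1\epsilon. \tag{12}
$$

The bound $B_0$ does not depend on $\rho$. Thus nearly full cooperation requires the relays to learn only a bounded number of nats per channel use.

Choose $\epsilon$ and $\tau$ first, and then $q$, so that

$$
\tau(\Delta+1)-N\log(1-\epsilon)<\delta,\qquad \frac\tau L\Big(\log\frac{q^2}{\pi e}-1\Big)>B_0. \tag{13}
$$

By Lemma 1, $\log\theta_j(q,\rho)\le1$ for all $j$ once $\rho$ is large.

Take the cloud rates $r_k=(1-\tau)I(V_k;y_d\mid V_1,\dots,V_{k-1})$. By (F1), the destination decodes the cloud messages from the transmitting phase. Since $r([K])\le B_0$, it follows from (9), (13) and (F1) that every relay decodes them from its slot.

The private rates are achievable if $R'(S)\le f(S)$ for all $S$, where

$$
f(S)=\frac\tau L\sum_{j=1}^LI_j(x_S;y_d\mid x_{S^c},\Theta)+(1-\tau)\log|\mathbf I+\epsilon\rho\mathbf G_S\mathbf D_S\mathbf G_S^H|.
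$$

Here $I_j$ refers to slot $j$, and $\mathbf D_S$ consists of the blocks of $\mathbf D$ indexed by $S$. Since $\Theta_S$ is a function of $x_S$,

$$
I_j(x_S;y_d\mid x_{S^c},\Theta)=I(x_S;y_d\mid x_{S^c})-I_j(\Theta_S;y_d\mid x_{S^c}). \tag{14}
$$

For $S=[K]$ the last term is at most $1$. Then (11)–(13) give

$$
r([K])+f([K])\ge C_{\rm tx}-\tau(\Delta+1)+N\log(1-\epsilon)>C_{\rm tx}-\delta. \tag{15}
$$

The sum rate $f([K])$ is attained by successive decoding, so the claim about $C_{\rm sum}$ follows.

For general $S$, apply Lemma 1 to the channel that has only the users in $S$. It shows that the last term of (14) is bounded for $\rho\ge1$. Since $\mathbf G_S$ has full rank, $f(S)\ge\min\{|S|M_u,N\}\log\rho-B$ for a constant $B$.

Given a tuple satisfying (10), put $R_k'=\max\{R_k-r_k,0\}$. The constraints for proper subsets hold. If $R_k\ge r_k$ for all $k$, the sum constraint follows from (15). Otherwise some $R'_k$ is zero, and $R'([K])\le f([K]\setminus\{k\})\le f([K])$. This proves (a).

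(b) This case needs only ordinary compress-and-forward [2], [13]. The users employ the covariance $\rho\mathbf Q_u$ that attains $C_{\rm rx}$. For a fraction $1-\tau$ of the block, the relays listen and quantize with Gaussian test channels of variance $\epsilon$. Zero forcing shows that $\operatorname{Cov}(x\mid y_d)\preceq(\mathbf G^H\mathbf G)^{-1}$. Hence the Wyner–Ziv rates $I(y_j;\hat y_j\mid y_d)$ are bounded in $\rho$.

In the remaining fraction $\tau$, the relays transmit in turn while the users continue. The destination projects onto the orthogonal complement of the column space of $\mathbf G$. By Condition A′, this gives each relay an interference-free link whose rate tends to infinity. For large $\rho$, the destination therefore recovers the quantized observations and subtracts the relays' signals.

Write $\psi(\mathbf A)=\log|\mathbf I+\rho\mathbf Q_u^{1/2}\mathbf A\mathbf Q_u^{1/2}|$. The achieved sum rate is

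$$
(1-\tau)\,\psi\Big(\mathbf G^H\mathbf G+\frac{\mathbf H^H\mathbf H}{1+\epsilon}\Big)+\tau\,\psi(\mathbf G^H\mathbf G).
$$

Choose $c''\ge1$ with $\mathbf F^H\mathbf F\preceq c''\mathbf G^H\mathbf G$. Since $C_{\rm rx}=\psi(\mathbf F^H\mathbf F)$, this rate is at least $C_{\rm rx}-KM_u[\log(1+\epsilon)+\tau\log c'']$. As $\epsilon$ and $\tau$ are arbitrary, (b) follows. ∎

Applying the two cuts in (3) to the users in $S$ alone shows that every achievable tuple has $R(S)\le\min\{|S|M_u,N\}\log\rho+O(1)$. Hence (10) determines the whole capacity region to within $\delta$, except within a bounded distance of these other faces. With single antennas, the maximum defining $C_{\rm tx}$ is attained when each relay sends a multiple of $\sum_kg_kx_k$, and this gives (1).

With digital links, the small quantity $I(\Theta;y_d)$ can be recovered as cloud rate. The result is then exact.

**Theorem 2.** *In the digital-link model, for any gains and any $\rho$, let*

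$$
\beta_j=\sup_{q>0}\ \log\frac{q^2}{\pi e\,\theta_j(q,\rho)}.
$$

*If all $\beta_j$ are positive and $\sum_jC_j/\beta_j\le1$, then*

$$
C_{\rm sum}=\log|\mathbf I+\rho\mathbf G\mathbf D\mathbf G^H|+\sum_{j=1}^LC_j. \tag{16}
$$

*If $K>N$ and Condition A holds, then every $\beta_j\to\infty$ as $\rho\to\infty$. In that case, for any fixed link capacities, (16) holds at all sufficiently large $\rho$.*

*Proof.* The right side of (16) is $c_{[L]}$, so it is an upper bound. By closure we may assume $\sum_jC_j/\beta_j<1$. Choose fractions $\lambda_j>0$ summing to one, and moduli $q_j$, such that
$$C_j<\lambda_j\log\frac{q_j^2}{\pi e\,\theta_j(q_j,\rho)}.$$

In a slot of fraction $\lambda_j$, the users send fresh messages using the residues for relay $j$. Per symbol of the slot, the cloud rates are

$$
r_k=I(\Theta_k;y_d\mid\Theta_1,\dots,\Theta_{k-1})+\frac{C_j}{K\lambda_j}.
$$

Their sum is $I(\Theta;y_d)+C_j/\lambda_j$, so relay $j$ decodes the cloud messages by (9) and (F1). It forwards a part of each cloud message, of rate $C_j/(K\lambda_j)$, which fits in its link.

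By (F1), the destination decodes the remaining parts, and then the private messages at sum rate $I(x;y_d\mid\Theta)$. The total per symbol of the slot is

$$
I(\Theta;y_d)+\frac{C_j}{\lambda_j}+I(x;y_d\mid\Theta)=I(x;y_d)+\frac{C_j}{\lambda_j}.
$$

Averaging over the slots gives (16). The last assertion follows from Lemma 1, because $q$ is arbitrary. ∎

The most demanding link capacities are those for which several cuts in (4) are nearly equal. There a relay must describe its signal down to the noise level, yet it cannot spend any rate on the noise. The lattice-sum scheme meets both requirements.

**Theorem 3.** *In the digital-link model, let $K>N+M$ and let Condition B hold. For every $\delta>0$ there is $\rho_0$ such that, for all $\rho\ge\rho_0$ and all $C_1,\dots,C_L\ge0$,*

$$
C_{\rm sum}\ \ge\ \Gamma:=\min\Big\{c_{[L]},\ \min_{J\ne[L]}c_J-\delta\Big\}. \tag{17}
$$

*Thus the gap to the cut-set bound tends to zero uniformly in the link capacities. It is exactly zero whenever $c_{[L]}\le c_J-\delta$ for all $J\ne[L]$.*

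*Proof.* We use two lemmas, which are proved in Appendices C and D.

**Lemma 2.** *Let $x\sim\mathcal{CN}(0,\rho\mathbf D)$. Fix a matrix $\mathbf F_0$, a positive integer $q$, and row vectors $v_1,\dots,v_m$. Suppose that $\sum_ia_iv_i$ is outside the row space of $\mathbf F_0$ for every nonzero $a\in\mathbb G^m$. Then $\Psi=(\lfloor v_ix\rfloor\bmod q)_{i\le m}$ satisfies*

$$
I(\Psi;\mathbf F_0x)+D(P_\Psi\,\|\,\mathrm{uniform})\to0\qquad(\rho\to\infty).
$$

**Lemma 3.** *Let $\epsilon>0$, let $\gamma\in(0,1)$ satisfy $\log(1+2K^2\gamma^2)\le\epsilon$, and put $b=\log(\pi e/\gamma^2)+\epsilon$ and $\mu=(2KM+3)\epsilon$. Then $H(T_\ell\mid y_\ell)\le b$. There is a prime $p$, independent of $\rho$, such that for each $\rho$ the maps $\Phi$ and the estimates $\hat T_\ell^n$ can be chosen with the following properties as $n\to\infty$:*

1. *$\Phi_1$ is onto, and $m_1\log p=n(b+\mu)+o(n)$.*
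2. *$m_2\log p'=2\epsilon n+o(n)$.*
3. *$H(\hat T_\ell^n-T_\ell^n)=o(n)$ for every $\ell$.*

*Step 1: Parameters.* Choose $\epsilon$ so that

$$
2\epsilon+M(2\epsilon+\mu)+2KM\epsilon<\delta. \tag{18}
$$

Choose $\gamma$ and $p$ as in Lemma 3, and a positive integer $\kappa$ with $2\log(1+K/\kappa)\le\epsilon$. For $A\subseteq[M]$, let $\Psi_A$ collect the variables

$$
\lfloor\kappa h_{\ell k}x_k/\gamma\rfloor\bmod\kappa p
$$

over all pairs $(\ell,k)$ except those with $\ell\in A$ and $k=1$. Each such variable determines $t_{\ell k}\bmod p$. It also locates the fractional part of $h_{\ell k}x_k/\gamma$ in a square of side $1/\kappa$.

We check that Lemma 2 applies to $\Psi_A$ with $\mathbf F_0=\mathbf F_A$. Suppose that $a_{\ell1}=0$ for $\ell\in A$ and that $w(a)$ is in the row space of $\mathbf F_A$. By Condition B, each row of $a$ is constant, so the rows indexed by $A$ are zero. Then $w(a)$ is a combination of the rows of $\mathbf H$ outside $A$. Since the rows of $\mathbf F$ are linearly independent, $a=0$.

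Let $s=\mathbf Hx$ be the noiseless signal at the relays. For all large $\rho$ and all $A$, we have

$$
I(\Psi_A;\mathbf F_Ax)+D(P_{\Psi_A}\|\mathrm{uniform})\le\epsilon,\qquad h(s_A,y_d)\ge h(y_A,y_d)-\epsilon. \tag{19}
$$

The second inequality holds because $\mathbf F_A\mathbf D\mathbf F_A^H$ is nonsingular. From now on $\rho$ is fixed and large, and $o(\cdot)$ refers to $n\to\infty$.

*Step 2: Every node decodes the cloud messages.* The $\Phi_1$-part of $\sigma$ is a function of $\Psi_\emptyset^n$. The $\Phi_2$-part has entropy at most $2KM\epsilon n+o(n)$. By (19),

$$
I(\sigma;y_d^n)\le(2KM+1)\epsilon n+o(n). \tag{20}
$$

Take the cloud rates per letter to be $I(\sigma_k;y_d^n\mid\sigma_1,\dots,\sigma_{k-1})$. The destination can decode at these rates, and their sum is $I(\sigma;y_d^n)$.

Now fix a relay antenna $\ell$ and a user $k$. By (19), the law of $t_{\ell k}\bmod p$ has divergence at most $\epsilon$ from uniform. Since $\Phi_1$ is onto, $H(\Phi_1t_{\ell k}^n)\ge m_1\log p-\epsilon n$. Given $\sigma_{-k}$, the variable $\Phi_1t_{\ell k}^n$ is determined by $T_\ell^n$. Therefore

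$$
I(\sigma_k;y_\ell^n\mid\sigma_{-k})\ge H(\Phi_1t_{\ell k}^n)-H(T_\ell^n\mid y_\ell^n)\ge(2KM+2)\epsilon n-o(n).
$$

For large $n$ this exceeds (20), so every relay decodes the cloud messages by (F1).

*Step 3: The sum-rate constraints.* By property 3 of Lemma 3, the penalty terms in (5) are $o(n)$. Replacing $\hat T$ by $T$ in (5) also changes the mutual informations by only $o(n)$. Up to $o(1)$, the private rates per channel use are thus constrained by

$$
R'(S)\le C(J)+\tfrac1nI(x_S^n;y_d^n,T_A^n\mid x_{S^c}^n,\sigma),\qquad A=A(J). \tag{21}
$$

Let $S=[K]$. For $J=[L]$, the right side is exactly

$$
c_{[L]}-\tfrac1nI(\sigma;y_d^n), \tag{22}
$$

because $x^n$ is i.i.d. Gaussian and $\sigma$ is a function of it.

For $J\ne[L]$, write $\mathcal H(T_A,y_d\mid\cdot)=H(T_A\mid\cdot)+h(y_d\mid T_A,\cdot)$. The mutual information in (21) equals $\mathcal H(T_A^n,y_d^n\mid\sigma)-nN\log\pi e$.

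Let $\Xi$ consist of $\Phi_1T_\ell^n$ for $\ell\in A$, together with all the $\Phi_2t_{\ell k}^n$. Since $\Phi_1t_{\ell1}^n=\Phi_1T_\ell^n-\sum_{k\ge2}\Phi_1t_{\ell k}^n$, the variable $\sigma$ is a function of $(\Psi_A^n,\Xi)$. Hence

$$
\begin{aligned}
\tfrac1n\mathcal H(T_A^n,y_d^n\mid\sigma)&\ge\mathcal H(T_A,y_d\mid\Psi_A)-\tfrac1nH(\Xi)\\
&\ge\mathcal H(T_A,y_d\mid\Psi_A)-|A|(b+\mu)-2KM\epsilon-o(1).
\end{aligned} \tag{23}
$$

For $\ell\in A$, the difference $s_\ell/\gamma-T_\ell$ is a sum of $K$ fractional parts. All but the first are known to within $1/\kappa$ from $\Psi_A$. Thus, given $(T_\ell,\Psi_A)$, the point $s_\ell$ lies in a square of side $\gamma(1+K/\kappa)$, and $h(s_\ell\mid T_\ell,\Psi_A)\le\log\gamma^2+\epsilon$. The chain rule and (19) give

$$
\begin{aligned}
\mathcal H(T_A,y_d\mid\Psi_A)&\ge h(s_A,y_d\mid\Psi_A)-|A|(\log\gamma^2+\epsilon)\\
&\ge h(y_A,y_d)-2\epsilon-|A|(\log\gamma^2+\epsilon).
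\end{aligned} \tag{24}
$$

Now $b+\log\gamma^2=\log\pi e+\epsilon$, and $c_J=C(J)+h(y_A,y_d)-(N+|A|)\log\pi e$. Combining (23), (24) and (18), the right side of (21) is at least $c_J-\delta-o(1)$.

Together with (22), this shows that the private sum rate $g=\Gamma-\frac1nI(\sigma;y_d^n)$ satisfies all the sum-rate constraints, up to $o(1)$.

*Step 4: The other constraints.* Give each user the private rate $g/K$. Let $S$ be a nonempty proper subset, fix $J$, and put $d=N+|A(J)|$. If $d=0$, then (21) holds because $g\le c_J=C(J)$.

Suppose that $d\ge1$, and let $d'=\min\{|S|,d\}$. The vector $(y_d,\gamma T_A)$ equals $\mathbf F_Ax$ up to an error of bounded second moment. Given all other inputs, any $d'$ inputs in $S$ can therefore be estimated with bounded mean-square error, by inverting a $d'\times d'$ submatrix of $\mathbf F_A$. As the inputs are independent, $I(x_S;y_d,T_A\mid x_{S^c})\ge d'\log\rho-O(1)$.

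Conditioning on $\sigma$ costs at most $H(\sigma)/n\le KM(b+\mu+2\epsilon)+o(1)$. So the right side of (21) is at least $C(J)+d'\log\rho-O(1)$. The left side is at most

$$
\frac{|S|}Kc_J\le C(J)+\frac{|S|d}K\log\rho+O(1).
$$

The $O(1)$ terms do not depend on $\rho$ or on the link capacities. Since $|S|<K$ and $d<K$, we have $d'-|S|d/K\ge1/K$. Thus (21) holds for all $\rho$ above a threshold that does not depend on the link capacities.

Finally, let $\zeta>0$ and take $n$ large. If $g>\zeta$, the private rates $(g-\zeta)/K$ are achievable. If $g\le\zeta$, send no private messages. Adding the cloud rate $\frac1nI(\sigma;y_d^n)$ gives a sum rate of at least $\Gamma-\zeta$ in both cases. ∎

For one relay, Theorem 3 shows that (16) holds for every $C_1\le I(x;y_{[M]}\mid y_d)-\delta$. By (4), it fails for $C_1>I(x;y_{[M]}\mid y_d)$. The range in which each relay bit adds a full bit to the sum capacity is thus determined up to a vanishing error.

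The two schemes together also remove the assumption that the relay's power is proportional to the users' powers.

**Corollary 1.** *Consider the in-band model with one full-duplex relay, $M_u=1$ and $K>N+M_r$, and let Condition B hold. Then*

$$
\lim_{\rho\to\infty}\ \sup_{P_{K+1}>0}\big[\min\{C_{\rm tx},C_{\rm rx}\}-C_{\rm sum}\big]=0.
$$

*Proof.* Fix $\delta>0$ and write $\mathbf G_r=\mathbf G_{K+1}$. Let $\boldsymbol\Pi$ be the orthogonal projection onto the column space of $\mathbf G_r$. Choose $c_1>0$ with $\boldsymbol\Pi\mathbf G\mathbf D\mathbf G^H\boldsymbol\Pi\preceq c_1\mathbf G_r\mathbf G_r^H$, and $t>0$ with $2M_r\log(1+t)\le\delta$. Put $\bar P=c_1M_r/t^2$.

Condition B implies Condition A, as one sees by taking arrays $a$ with a single nonzero row. The constants in the proof of Theorem 1(a) depend on the relay's power only through an upper bound on it. That theorem therefore applies uniformly to $P_{K+1}\le\bar P$.

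Let $P_{K+1}>\bar P$, let $\mathbf Q$ attain $C_{\rm tx}$, and let $\mathbf Q_r$ be its relay block. We have $\tilde{\mathbf G}\mathbf Q\tilde{\mathbf G}^H\preceq(1+1/t)\mathbf G\mathbf D\mathbf G^H+(1+t)\mathbf G_r\mathbf Q_r\mathbf G_r^H$. It follows that

$$
\boldsymbol\Pi\tilde{\mathbf G}\mathbf Q\tilde{\mathbf G}^H\boldsymbol\Pi\preceq(1+t)^2\,\mathbf G_r\mathbf Q'\mathbf G_r^H,\qquad \mathbf Q'=\frac{\mathbf Q_r+(c_1/t)\mathbf I}{1+t},
$$

and $\operatorname{tr}\mathbf Q'\le P_{K+1}$. Take independent $x\sim\mathcal{CN}(0,\rho\mathbf D)$ and $x_r\sim\mathcal{CN}(0,\rho\mathbf Q')$. Fischer's determinant inequality, applied to the ranges of $\boldsymbol\Pi$ and $\mathbf I-\boldsymbol\Pi$, gives

$$
C_{\rm tx}\le I(x;(\mathbf I-\boldsymbol\Pi)y_d)+I(x_r;y_d\mid x)+\delta\le I(x,x_r;y_d)+\delta.
$$

Run the lattice-sum scheme over many blocks. The relay sends its hash of each block during the next block, using a Gaussian codebook of covariance $\rho\mathbf Q'$. Averaged over the code ensemble, the users' signals are i.i.d. Gaussian. The destination can therefore decode the relay's codeword first, at rate $C_1=I(x_r;y_d)$, and subtract it.

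What remains is a digital-link model with $c_{\{1\}}=I(x,x_r;y_d)$ and $c_\emptyset=C_{\rm rx}$. Theorem 3 gives $C_{\rm sum}\ge\min\{C_{\rm tx},C_{\rm rx}\}-\delta$ for all $\rho\ge\rho_0$. ∎

## V. Numerical Examples

Let $K=2$ and $L=1$, with single antennas and $P_i=1$. Take $\mathbf G=[1,\sqrt2]$ and $\mathbf H=[\eta,\eta]$ with $0<\eta\le1$. The relay then hears neither user better than the destination does.

We first evaluate Theorem 2. A direct computation gives

$$
\phi(a):=v_1(a)\boldsymbol\Sigma v_1(a)^H=\frac{\eta^2\rho}{1+3\rho}\Big(|a_1|^2+|a_2|^2+\rho\,|\sqrt2a_1-a_2|^2\Big).
$$

The coefficients are real, so $\theta_1$ is the square of the corresponding series over $\mathbb Z^2$. For nonzero $a\in\mathbb Z^2$, we have $a_1^2+a_2^2\ge(\sqrt2a_1+a_2)^2/3$ and $|2a_1^2-a_2^2|\ge1$. The arithmetic–geometric mean inequality yields

$$
\phi(a)\ge\phi_0:=\frac{2\eta^2\rho}{1+3\rho}\sqrt{\frac\rho3}.
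$$

By disc packing, for $t\ge1$ at most $(2\sqrt t+1)^2-1\le8t$ nonzero points have $\phi(a)\le t\phi_0$. With $q^2=\pi^2\phi_0/2$, this gives

$$
\theta_1\le\Big(1+\int_1^\infty32\,t\,e^{-4t}\,dt\Big)^2=(1+10e^{-4})^2<1.41.
$$

Hence, for $\rho\ge10$,

$$
C_{\rm sum}=\log(1+3\rho)+C_1\qquad\text{whenever}\qquad 0\le C_1\le\log\frac{\eta^2\sqrt\rho}8. \tag{25}
$$

For $\eta=1$, $\rho=1024$ (about 30 dB) and a 2-bit link, the sum capacity is exactly $\log_23073+2\approx13.585$ bits. A relay that decodes both users limits the sum rate to $\log_2 2049\approx11.0$ bits. Gaussian compress-and-forward reaches about $13.515$ bits.

Next consider the in-band model with the same gains and $\mathbf G_3=\sqrt3$. Theorem 1 gives $C_{\rm sum}=\log(12\rho)+o(1)$ for every such $\eta$. Schemes in which the relay's input is independent of the users' inputs, such as noisy network coding, cannot exceed $\log(1+6\rho)$. DDF cannot exceed $\log(1+3\rho)$, since the relay is unable to decode at any higher sum rate. At high SNR these schemes are therefore at least one bit and two bits below capacity, respectively.

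The convergence guaranteed by our proof is slow. With the modulus above and $\epsilon=1/\log\rho$, (13) and (15) bound the gap in this example by $O(\log\log\rho/\log\rho)$.

Finally, take three users, single antennas, gains that satisfy Condition B, and the link capacity $C_1=I(x;y_1\mid y_d)$ at which the two cuts are equal. With quantization noise variance $\nu$, Gaussian compress-and-forward asymptotically loses $\log(1+\nu)$ on one cut and $\log(1+1/\nu)$ on the other. It therefore loses at least one bit. By Theorem 3, the loss of the lattice-sum scheme tends to zero.

## VI. Conclusion

We have determined the sum capacity of the multi-antenna Gaussian MARC to within a vanishing gap at high SNR, for almost all gains and all antenna numbers with $KM_u\ne N$. With digital links, we have obtained the exact sum capacity at finite SNR under an explicit condition, and a uniformly vanishing gap when the users outnumber the receive antennas. Lattice structure is thus more than a practical substitute for Gaussian codebooks on this channel: it attains the cut-set bound where the standard Gaussian schemes do not.

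Several problems remain open. They include the case $KM_u=N$, the parts of the capacity region excluded by (10), and fading channels whose gains are unknown to the users.

## Appendix

### A. The Conditions Hold for Almost All Gains

Each rank requirement in Definitions 1–3 fails only on the zero set of a nonzero polynomial. For the remaining requirements there are countably many $a$. For each of them, it suffices to exhibit gains for which appending $v_j(a)$ to $\mathbf G$, or $w(a)$ to $\mathbf F$, gives a matrix of full row rank. Some maximal minor is then a nonzero polynomial in the gains.

For Condition A, choose $\mathbf H$ so that $v_j(a)\ne0$. Since $KM_u\ge N+1$, we can choose $N$ rows for $\mathbf G$ that, together with $v_j(a)$, are linearly independent.

For Condition B, suppose that $a_{\ell k}\ne a_{\ell k'}$. Let row $\ell$ of $\mathbf H$ be $e_k+e_{k'}$. Let the other $N+M-1\le K-2$ rows of $\mathbf F$ be distinct unit vectors other than $e_k$ and $e_{k'}$. Then $\mathbf F$ has full row rank, and every vector in its row space has equal entries in positions $k$ and $k'$. The entries of $w(a)$ in these positions are $a_{\ell k}$ and $a_{\ell k'}$, which differ. ∎

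### B. Proof of Lemma 1

The matrix $\boldsymbol\Sigma$ is positive definite and increasing in $\rho$. Since every $\mathbf h_{j,k}$ is nonzero, $v_j(a)\boldsymbol\Sigma v_j(a)^H$ is a positive definite form in $a$. Hence $\theta_j$ is finite and nonincreasing in $\rho$.

Let $u$ be the uniform law on the torus $(\mathbb C/q\mathbb G)^K$. The characters of the torus are $\Theta\mapsto\exp(2\pi i\operatorname{Re}(\sum_ka_k\Theta_k)/q)$ for $a\in\mathbb G^K$. Given $y_d$, the variable $v_j(a)x$ is complex Gaussian with variance $v_j(a)\boldsymbol\Sigma v_j(a)^H$. The Fourier coefficient at $a$ of the conditional law of $\Theta$ therefore has modulus $\exp(-\pi^2v_j(a)\boldsymbol\Sigma v_j(a)^H/q^2)$.

By Parseval's identity, the conditional density $\varphi$ of $\Theta$ with respect to $u$ satisfies $\int\varphi^2\,du=\theta_j$. Jensen's inequality gives $\int\varphi\log\varphi\,du\le\log\theta_j$. Averaging over $y_d$, we obtain

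$$
I(\Theta;y_d)+D(P_\Theta\|u)\le\log\theta_j. \tag{26}
$$

This proves the first inequality in (9).

From $\Theta_{-k}$ and the first antenna of relay $j$, one can compute $(\Theta_k+z)\bmod q\mathbb G$, where $z\sim\mathcal{CN}(0,1)$ is that antenna's noise. Adding independent noise does not decrease entropy, and reduction modulo a lattice does not increase it. Since $\Theta_k$ is independent of $\Theta_{-k}$,

$$
I(\Theta_k;y_j\mid\Theta_{-k})\ge h(\Theta_k)-\log\pi e\ge\log\frac{q^2}{\pi e}-D(P_\Theta\|u).
$$

With (26), this proves the second inequality in (9).

Under Condition A, for $a\ne0$ we have $v_j(a)\boldsymbol\Sigma v_j(a)^H\ge\operatorname{Var}(v_j(a)x\mid\mathbf Gx)$, and the right side is a positive multiple of $\rho$. Thus every term of (8) with $a\ne0$ tends to zero. Dominated convergence, with the series at $\rho=1$ as the majorant, gives $\theta_j\to1$. ∎

### C. Proof of Lemma 2

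Write $x=\mathbb E[x\mid\mathbf F_0x]+\sqrt\rho\,\tilde x$. The Gaussian vector $\tilde x$ is independent of $\mathbf F_0x$, and its law does not depend on $\rho$. A form $v\tilde x$ has positive variance exactly when $v$ is outside the row space of $\mathbf F_0$.

Let $\omega_\rho$ be the law of $(\sqrt\rho\,v_i\tilde x\bmod q\mathbb G)_{i\le m}$. As in Appendix B, the hypothesis implies that every nontrivial Fourier coefficient of $\omega_\rho$ tends to zero. By Weyl's criterion, $\omega_\rho$ converges weakly to the uniform law on the torus.

The convergence is uniform over all translates of a unit cube. Indeed, every such translate lies between two unions of cells of a fixed grid of mesh $1/r$, whose uniform measures differ by $O(1/r)$. The measure of each of the finitely many cells converges, and $r$ is arbitrary.

Given $\mathbf F_0x$, the probability of any value of $\Psi$ is the $\omega_\rho$-measure of such a translate. It therefore tends to $q^{-2m}$ uniformly. So the conditional divergence of $\Psi$ from the uniform law tends to zero, and this divergence equals the sum in the lemma. ∎

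### D. Proof of Lemma 3

For a random vector $\xi\in\mathbb Z^d$ and any $\lambda>0$, Gibbs' inequality gives

$$
\frac1dH(\xi)\le\frac\lambda d\,\mathbb E\|\xi\|^2+\log\sum_{m\in\mathbb Z}e^{-\lambda m^2}. \tag{27}
$$

Taking $\lambda$ large shows that $H(\xi)/d\to0$ whenever $\mathbb E\|\xi\|^2/d\to0$.

*The entropy bounds.* Fix $\ell$ and omit it from the notation. Let $W$ be independent and uniform on the unit square. Apart from the noise, each real coordinate of $\gamma(T+W)-y$ has modulus at most $K\gamma$. Hence $\mathbb E|\gamma(T+W)-y|^2\le1+2K^2\gamma^2$, and the same bound holds without $W$. By the Gaussian maximum-entropy bound,

$$
H(T\mid y)=h(T+W\mid y)\le\log\frac{\pi e(1+2K^2\gamma^2)}{\gamma^2}\le b.
$$

Let $\tilde T$ be the point of $T+p\mathbb G$ nearest to $y/\gamma$. It is a function of $(y,T\bmod p)$, and $|T-\tilde T|\le2|T-y/\gamma|$. Thus $(T-\tilde T)/p\in\mathbb G$ has second moment at most $4(1+2K^2\gamma^2)/(\gamma p)^2$. By (27), we can choose a prime $p$, independently of $\rho$, such that

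$$
H(T\mid y,T\bmod p)\le\epsilon,\qquad 2\log p>b+\mu. \tag{28}
$$

*The lattice.* Fix $\rho$ and a constant $c_2$ larger than every $\mathbb E|T_\ell|^2$. Let $p'$ be a prime between $n$ and $2n$, and set

$$
m_1=\Big\lceil\frac{n(b+\mu)}{\log p}\Big\rceil,\qquad m_2=\Big\lceil\frac{2\epsilon n}{\log p'}\Big\rceil.
$$

Let $\Phi_1$ and $\Phi_2$ be independent uniformly random matrices over $\mathbb Z_p$ and $\mathbb Z_{p'}$. By (28), $2n-m_1\to\infty$, so $\Phi_1$ is onto with probability tending to one.

*The decoder.* By the law of large numbers, $y^n$ determines a list of at most $e^{n(b+\epsilon)}$ sequences that contains $T^n\bmod p$ with probability tending to one. A wrong sequence has the correct $\Phi_1$-value with probability $p^{-m_1}\le e^{-n(b+\mu)}$. Since $\mu>\epsilon$, the decoder identifies $T^n\bmod p$ with probability tending to one.

By (28), the pair $(y^n,T^n\bmod p)$ likewise determines a list of at most $e^{3\epsilon n/2}$ candidates for $T^n$. Discard those whose squared norm exceeds $c_2n$. The true sequence remains with probability tending to one. For large $n$, the remaining candidates are distinct modulo $p'$, so a wrong one has the correct $\Phi_2$-value with probability at most $e^{-2\epsilon n}$.

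Let $\hat T^n$ be the unique surviving candidate, or $0$ if either stage does not produce a unique one. A union bound over the $M$ antennas shows that some fixed $\Phi$ has $\Phi_1$ onto and makes all the error probabilities tend to zero. Properties 1 and 2 hold by construction.

Since $\|\hat T^n\|^2\le c_2n$ and $\mathbb E\|T^n\|^4=O(n^2)$, the Cauchy–Schwarz inequality gives $\mathbb E\|\hat T^n-T^n\|^2=o(n)$. Property 3 now follows from (27). ∎
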